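\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DRm}{\mathrm{DR}_{\max}}
\newcommand{\Deo}{D_{\mathrm{eo}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Optimal diffusion in generalized Feistel networks and golden ratio shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Suzaki and K.~Minematsu raised the question of how few rounds a generalized Feistel network needs before every output block depends on every input block. For $2k$ blocks, they gave a Fibonacci lower bound of about $1.44\log_2 k$ rounds for even-odd shuffles and, when $k$ is a power of two, a construction using about $2\log_2 k$ rounds. In this paper, we close this gap: the optimum is $\log_\ph k+O(1)$, where $\ph$ is the golden ratio, and we determine it to within five rounds for all large $k$. The construction uses affine maps of finite quotients of $\Z[\ph]$. For an infinite family of sizes given by the Lucas numbers, and for infinitely many powers of two, these explicit shuffles are exactly optimal. We also show that even-odd shuffles miss the Fibonacci bound for a positive proportion of sizes. We end with a lower bound for arbitrary shuffles, which shows that the even-odd restriction costs only a bounded number of rounds.
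\end{abstract}

\maketitle

\section{Introduction}

The type-II generalized Feistel network, introduced by Y.~Zheng, T.~Matsumoto, and H.~Imai \cite{ZMI}, is a standard way to build a block cipher from small functions; examples include CLEFIA \cite{CLEFIA} and TWINE \cite{TWINE}. Its state consists of $2k$ blocks grouped into $k$ pairs. In each round, one block of every pair is used to modify the other, and then a fixed permutation, the \emph{shuffle}, rearranges the blocks. With the traditional cyclic shuffle, the number of rounds needed for every output block to depend on every input block is linear in $k$. T.~Suzaki and K.~Minematsu \cite{SM} found that other shuffles do much better and raised the problem of finding the best one. Write $D(k)$ for the optimal number of rounds. Suzaki and Minematsu computed $D(k)$ for up to $16$ blocks and noticed that it was always attained by an \emph{even-odd} shuffle. For such shuffles they proved a lower bound of $\log_\ph k+O(1)\approx 1.44\log_2k$ rounds, where $\ph=(1+\sqrt5)/2$. When $k$ is a power of two, they used de Bruijn graphs to reach $2\log_2k+2$ rounds. Later progress came from computer search. V.~Cauchois, C.~Gomez, and G.~Thomas \cite{CGT} found optimal even-odd shuffles for up to $26$ blocks, and P.~Derbez, P.-A.~Fouque, B.~Lambin, and V.~Mollimard \cite{DFLM} did so for $28$, $30$, $32$, and $36$ blocks. S.~Delaune, Derbez, A.~Gontier, and C.~Prud'homme \cite{DDGP} verified that no other shuffle is faster for up to $32$ blocks. To our knowledge, the gap between the constants $1.44$ and $2$ has remained open, and $D(k)$ has been known for only finitely many $k$.

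In this paper, we show that $1/\log_2\ph\approx1.44$ is the correct constant and that the error term is bounded. If the shuffle may change from round to round, the problem is one-way gossiping, where this rate is classical. R.~Entringer and P.~Slater \cite{ES} attained it with a Fibonacci scheme, and matching lower bounds were proved in \cite{EM,KCV,LW}. D.~Kales, L.~Perrin, A.~Promitzer, S.~Ramacher, and C.~Rechberger \cite{KPPRR} used round-dependent rotations by Fibonacci numbers in a Feistel network. The difficulty is to use the \emph{same} shuffle in every round. We label the pairs by a finite quotient of $\Z[\ph]$ and translate by powers of $\ph$ in place of Fibonacci numbers. Relabeling the $t$th layer of the network by the $t$th power of multiplication by $\ph$ then makes all rounds identical. This works only when $k$ is a norm from $\Z[\ph]$, so we also show that a few extra rounds allow us to delete pairs and reach every large $k$.

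\textbf{Our first main theorem}, Theorem \ref{thm:main}, places $D(k)$ between $\ell(k)=\lceil\log_\ph(k/2)\rceil+4$ and $\ell(k)+5$ for all sufficiently large $k$. It rests on our second main theorem, Theorem \ref{thm:golden}, which bounds the diffusion of the explicit shuffles just described. By Corollary \ref{cor:norm}, these are within two rounds of $\ell(k)$ whenever $k>1$ is a norm. In Corollaries \ref{cor:lucas} and \ref{cor:square}, we show that they are exactly optimal for two infinite families of sizes. For instance, the optimum is $10$ rounds for $58$ blocks, $11$ rounds for $90$ blocks, and $15$ rounds for $512$ blocks, where the de Bruijn bound is $18$. In Proposition \ref{prop:equality} and Theorem \ref{thm:gap}, we show that the Fibonacci bound on the number of pairs can be lowered by a constant factor. Lastly, Theorem \ref{thm:lower} gives the lower bound $\ell(k)$ for all shuffles. We do not determine $D(k)$ exactly for every $k$, and our results concern diffusion only, not the other criteria that enter the design of a cipher.

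Section 2 contains the definitions and restates diffusion in terms of binary words. Section 3 reviews the known bounds and the facts we need about expansions in base $\ph$. Section 4 presents the two main theorems. Section 5 gives the exact values and the refinement of the Fibonacci bound. Section 6 treats shuffles that are not even-odd; its lower bound uses only the definitions, and we quote it in Sections 4 and 5.

\section{Feistel network and diffusion background}

We first fix notation for the networks and for the measure of diffusion from \cite{SM}.

\begin{definition}
Let $V$ be a set of size $k$, whose elements index the pairs. The \emph{blocks} are the elements of $V\times\{0,1\}$; we call $(x,0)$ \emph{even} and $(x,1)$ \emph{odd}. A \emph{shuffle} is a permutation $\pi$ of the blocks. One \emph{round} adds a function of the content of $(x,0)$ to the content of $(x,1)$ for every $x\in V$, and then moves the content of each block $u$ to $\pi(u)$.
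\end{definition}

\begin{definition}
The digraph $\Gamma(\pi)$ has the blocks as vertices and, for each $x\in V$, the three arcs
\[
(x,0)\to\pi(x,0),\qquad (x,0)\to\pi(x,1),\qquad (x,1)\to\pi(x,1).
\]
The \emph{diffusion round} $\DR(\pi)$ is the least $r$ such that $\Gamma(\pi)$ has a walk of length exactly $r$ from every block to every block, or $\infty$ if there is no such $r$. To account for decryption, let
\[
\DRm(\pi)=\max\{\DR(\pi),\DR(\pi^{-1})\}.
\]
Let $D(k)$ be the minimum of $\DRm(\pi)$ over all shuffles of $2k$ blocks.
\end{definition}

Every block has an incoming arc, so such walks also exist for every length greater than $\DR(\pi)$.

\begin{definition}
For permutations $p,q$ of $V$, define $\pi_{p,q}(x,0)=(p(x),1)$ and $\pi_{p,q}(x,1)=(q(x),0)$. Shuffles of this form are called \emph{even-odd}. Let $\Deo(k)$ be the minimum of $\DRm$ over them.
\end{definition}

For an even-odd shuffle, we can follow pairs rather than blocks.

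\begin{definition}
A word $w=w_1\cdots w_N$ in $\{0,1\}$ is \emph{admissible} if it has no two consecutive $1$s. An \emph{admissible walk} for $(p,q)$ consists of such a word and a starting point $x_0\in V$. At time $t$ it visits $x_t$, where $x_t=p(x_{t-1})$ if $w_t=1$ and $x_t=q(x_{t-1})$ if $w_t=0$. We say $(p,q)$ is \emph{$N$-connected} if for all $x,y\in V$ there is an admissible walk of length $N$ from $x$ to $y$.
\end{definition}

Appending a $0$ shows that an $N$-connected pair is also $(N+1)$-connected. The next statement is a version of the graph interpretation in \cite{SM}.

\begin{proposition}\label{prop:words}
Let $N\ge0$. Then $\DR(\pi_{p,q})\le N+3$ if and only if $(p,q)$ is $N$-connected, and $\DR(\pi_{p,q}^{-1})\le N+3$ if and only if $(q,p)$ is $N$-connected.
\end{proposition}
\begin{proof}
Label each arc of $\Gamma(\pi_{p,q})$ by the second coordinate of its head. Nonempty walks from $(x,i)$ to $(y,j)$ then correspond to admissible walks from $x$ to $y$ whose word ends in $j$ and, if $i=1$, begins with $0$. If $(p,q)$ is $N$-connected, the words $0w0j$ with $w$ admissible of length $N$ connect every block to every block, because $p$ and $q$ are permutations. Conversely, a walk of length $N+3$ from $(x,1)$ to $(y,1)$ has a word $0w01$, and $w$ leads from $q(x)$ to $q^{-1}(p^{-1}(y))$. These two points are arbitrary, which proves the first claim. For the second, note that $\pi_{p,q}^{-1}=\pi_{q^{-1},p^{-1}}$ and that reversing an admissible walk for $(q^{-1},p^{-1})$ gives one for $(q,p)$.
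\end{proof}

\begin{example}\label{ex:cyclic}
Let $q$ be the identity and let $p$ be a $k$-cycle. An admissible word of length $2k$ can have any number of $1$s from $0$ to $k$, so $(p,q)$ and $(q,p)$ are $2k$-connected. Thus $D(k)\le\Deo(k)<\infty$ for every $k$.
\end{example}

\section{The Fibonacci bound and golden ratio expansions}

In this section, we state the two bounds of Suzaki and Minematsu and then describe the number system that our construction uses. Let $F_0=0$, $F_1=1$, $F_2=1,\dots$ be the Fibonacci numbers.

\begin{theorem}[\cite{SM}; see also \cite{CGT}]\label{thm:fib}
If $k\ge2$ and $\pi$ is an even-odd shuffle of $2k$ blocks with $\DR(\pi)\le r$, then $k\le F_{r-1}$.
\end{theorem}

Indeed, walks of a given length at most two from an odd block reach at most two blocks, so $r\ge3$. The bound then follows from Proposition \ref{prop:words}, as there are $F_{N+2}$ admissible words of length $N$.

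\begin{theorem}[\cite{SM}]\label{thm:debruijn}
If $k\ge4$ is a power of two, then $\Deo(k)\le 2\log_2k+2$.
\end{theorem}

To approach Theorem \ref{thm:fib}, different admissible words must usually lead to different pairs. This suggests reading admissible words as numbers in base $\ph$.

Let $R=\Z[\ph]$, viewed as a subring of $\mathbb{R}$. It is a principal ideal domain in which $\ph$ is a unit. Write $z\mapsto\bar z$ for the automorphism of $R$ with $\bar\ph=1-\ph=-\ph^{-1}$, and let $\Nm(z)=|z\bar z|$. For $z\ne0$, the quotient $R/(z)$ has $\Nm(z)$ elements. We will also use that
\begin{equation}\label{eq:diff}
z-\bar z=b\sqrt5\qquad\text{for } z=a+b\ph\text{ with } a,b\in\Z .
\end{equation}

\begin{definition}
The \emph{value} of a word $w=w_1\cdots w_N$ is $\val(w)=\sum_{t=1}^N w_t\ph^{N-t}$. Let $Z_N$ be the set of values of admissible words of length $N$.
\end{definition}

The following description of $Z_N$ is well known in the theory of quasicrystals \cite{BFGK}. We include its short proof.

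\begin{proposition}\label{prop:window}
Distinct admissible words of the same length have distinct values, and
\[
Z_N=\{z\in R \ : \ 0\le z<\ph^N,\ -1<\bar z<\ph\}.
\]
\end{proposition}
\begin{proof}
If $z\in Z_N$, then $0\le z<\ph^{N-1}+\ph^{N-3}+\cdots=\ph^N$. Also, $\bar z$ lies strictly between $\bar\ph+\bar\ph^3+\cdots=-1$ and $1+\bar\ph^2+\cdots=\ph$. The first inequality, applied to the letters after the first disagreement between two words, shows that their values differ.

For the reverse inclusion, we use induction on $N$. If $0\le z<1$ and $-1<\bar z<\ph$, then $|z-\bar z|<\sqrt5$, so $z=0$ by \eqref{eq:diff}. This is the case $N=0$. Now let $N\ge1$ and let $z$ belong to the set on the right. We have $\bar z\ne\ph^{-1}$, since $z\neq-\ph$.

\textbf{Case $\bar z<\ph^{-1}$:} The element $y=z/\ph$ satisfies $0\le y<\ph^{N-1}$ and $\bar y=-\ph\bar z\in(-1,\ph)$. Append $0$ to its word.

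\textbf{Case $\bar z>\ph^{-1}$:} Here $z\ne0$, so $z\ge1$ by the case $N=0$. The element $y=(z-1)/\ph^2$ satisfies $0\le y<\ph^{N-2}$ and $\bar y=\ph^2(\bar z-1)\in(-1,\ph)$. If $N\ge2$, append $01$ to its word. If $N=1$, then $y=0$ and $z=1\in Z_1$.
\end{proof}

\section{Diffusion in $\log_\ph k+O(1)$ rounds and golden ratio shuffles}

We now state our first main result (Theorem \ref{thm:main}). We then define golden ratio shuffles (Definition \ref{def:golden}) and bound their diffusion in our second main result (Theorem \ref{thm:golden}). The rest of the section passes from these shuffles to an arbitrary large number of pairs. Throughout the paper,
\[
\ell(k)=\lceil\log_\ph(k/2)\rceil+4 .
\]

\begin{theorem}\label{thm:main}
For all sufficiently large $k$,
\[
\ell(k)\le D(k)\le\Deo(k)\le\ell(k)+5 .
\]
In particular, $D(k)$ and $\Deo(k)$ are both $\log_\ph k+O(1)$.
\end{theorem}

\begin{definition}\label{def:golden}
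Let $\alpha\in R$ be nonzero and let $V=R/(\alpha)$. The \emph{golden ratio shuffle} $\pi_\alpha$ is the even-odd shuffle $\pi_{p,q}$ of $2\Nm(\alpha)$ blocks given by
\[
p(x)=\ph x+1,\qquad q(x)=\ph x .
\]
\end{definition}

For this shuffle, the walk from $x$ with word $w$ of length $N$ ends at
\begin{equation}\label{eq:end}
\ph^Nx+\val(w).
\end{equation}
Encryption and decryption behave in the same way. Indeed, since $\ph^2-\ph=1$, the involution $\iota(x)=-x-\ph$ of $V$ satisfies $\iota q\iota=p$. It therefore carries admissible walks for $(p,q)$ to admissible walks for $(q,p)$.

\begin{remark}
Relabel the pairs at time $t$ by $y_t=\ph^{-t}x_t$. A walk then satisfies $y_t=y_{t-1}+w_t\ph^{-t}$. So $\pi_\alpha$ is a relabeling of a round-dependent scheme whose translations, read backward in time, obey the Fibonacci recurrence, as in \cite{ES,KPPRR}. Equivalences of Feistel networks under relabeling are studied in \cite{DE}.
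\end{remark}

\begin{theorem}\label{thm:golden}
Let $n\ge0$ and let $\alpha\in R$ satisfy $0<\alpha\le\ph^n$ and $|\bar\alpha|<1$. Then $\DRm(\pi_\alpha)\le n+3$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:words}, equation \eqref{eq:end}, and the symmetry $\iota$, it suffices to show that $Z_n$ meets every residue class modulo $\alpha$. Fix $\xi\in R$. For $j\in\Z$, let $z_j$ be the unique element of $\xi+j\ph\alpha+\Z\alpha$ in the real interval $[0,\alpha)$. The difference $z_{j+1}-z_j$ lies in $(\ph+\Z)\alpha$ and has absolute value less than $\alpha$. Hence it is $(\ph-1)\alpha$ or $(\ph-2)\alpha$, and so
\begin{equation}\label{eq:steps}
(z_{j+1}-z_j,\ \bar z_{j+1}-\bar z_j)\in\{(\ph^{-1}\alpha,\ -\ph\bar\alpha),\ (-\ph^{-2}\alpha,\ -\ph^2\bar\alpha)\}.
\end{equation}
The sequence $(\bar z_j)$ is therefore monotone and unbounded in both directions, and its steps are shorter than $\ph^2$. The interval $(-1,\ph)$ has length $\ph^2$, so it contains some $\bar z_j$. By Proposition \ref{prop:window}, this $z_j$ lies in $Z_n$, and $z_j\equiv\xi\pmod\alpha$.
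\end{proof}

Since $\pi_\alpha$ depends only on the ideal $(\alpha)$, the theorem applies to every proper nonzero ideal.

\begin{corollary}\label{cor:norm}
If $\alpha\in R$ and $k=\Nm(\alpha)>1$, then
\[
\DRm(\pi_\alpha)\le\lceil\log_\ph|\alpha|\rceil+\lceil\log_\ph|\bar\alpha|\rceil+3\le\ell(k)+2 .
\]
\end{corollary}
\begin{proof}
Call the two ceilings $i$ and $j$. As $\alpha$ is not a unit, $|\bar\alpha|<\ph^j$. Theorem \ref{thm:golden} then applies to the generator $\ph^j|\alpha|$ of $(\alpha)$ with $n=i+j$. Finally, $i+j+3<\log_\ph k+5<\ell(k)+3$, because $\log_\ph2<2$.
\end{proof}

Most integers are not norms. To handle them, we start from a slightly larger norm, found by the greedy argument familiar from sums of two squares \cite{BC}.

\begin{lemma}\label{lem:approx}
Let $k$ be sufficiently large and let $n=\ell(k)-2$. There is $\alpha\in R$ with $0<\alpha\le\ph^n$, $|\bar\alpha|<1$, and $0\le\Nm(\alpha)-k=O(k^{1/4})$.
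\end{lemma}
\begin{proof}
The choice of $n$ means that $2\ph^{n-3}<k\le2\ph^{n-2}$. Let $\gamma=1$ if $n$ is even and $\gamma=3+\ph$ if $n$ is odd, and let $g=\Nm(\gamma)$. Put
\[
s=\big\lceil\sqrt{k/g}\,\big\rceil,\qquad t=\big\lfloor\sqrt{(s^2-k/g)/5}\,\big\rfloor,\qquad \alpha=\ph^{\lfloor n/2\rfloor}\gamma\,(s+t\sqrt5).
\]
Then $t=O(k^{1/4})$ and $\Nm(\alpha)=g(s^2-5t^2)$, so $0\le\Nm(\alpha)-k<5g(2t+1)$. With $\rho=\gamma/\bar\gamma$, we have
\[
\alpha^2=(1+o(1))\,\ph^{2\lfloor n/2\rfloor}\rho k,\qquad \bar\alpha^2=(1+o(1))\,\ph^{-2\lfloor n/2\rfloor}k/\rho .
\]
If $n$ is even, then $\rho=1$, and both $\alpha^2\ph^{-2n}$ and $\bar\alpha^2$ are at most $2\ph^{-2}+o(1)$. If $n$ is odd, then $\ph<\rho<2$, so $\alpha^2\ph^{-2n}\le4\ph^{-3}+o(1)$ and $\bar\alpha^2\le2\ph^{-2}+o(1)$. Both $2\ph^{-2}$ and $4\ph^{-3}$ are less than $1$.
\end{proof}

For the rest of this section, $k$ is large, $n$ and $\alpha$ are as in Lemma \ref{lem:approx}, and $V,p,q$ are as in Definition \ref{def:golden}. Set
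\[
K=|V|,\qquad N=n+4,\qquad h=\lceil\sqrt N\,\rceil .
\]
Note that $2\ph^{n-3}<K\le\ph^n$. We will delete $K-k$ points of $V$ while keeping a walk of length $N$ between any two points that remain. The deleted points will be of the following kind.

\begin{definition}
A point $z\in V$ is \emph{generic} if, among admissible walks of length at most $N-h$, distinct walks starting at $z$ have distinct endpoints and distinct walks ending at $z$ have distinct starting points.
\end{definition}

\begin{lemma}\label{lem:generic}
All but $o(K)$ points of $V$ are generic.
\end{lemma}
\begin{proof}
Let $H=N-h$ and $\mathcal B=\{u\in R:|u|<\ph^H,\ |\bar u|<\ph^2\}$. By Proposition \ref{prop:window}, $\mathcal B$ contains every difference of two elements of $Z_H$.

Suppose $z$ is not generic. Then two distinct admissible words $v$ and $w$, of lengths $t$ and $t+d\le H$ with $d\ge0$, give walks with the same start and the same end, one of which is $z$. According as $z$ is the start or the end, \eqref{eq:end} gives
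\begin{equation}\label{eq:collision}
(\ph^d-1)\ph^tz=\val(v)-\val(w)\qquad\text{or}\qquad(\ph^d-1)z=\val(v0^d)-\val(w)
\end{equation}
in $V$. Both right sides, computed in $R$, lie in $\mathcal B$.

\textbf{Case $d=0$:} The right side is a multiple of $\alpha$, and it is nonzero by Proposition \ref{prop:window}. Its norm is less than $\ph^{H+2}$, which is less than $K$ for large $k$. This is impossible.

\textbf{Case $d\ge1$:} Let $\gamma$ generate the ideal $(\alpha,\ph^d-1)$ and let $g=\Nm(\gamma)$, so that $g\le\Nm(\ph^d-1)<2\ph^H$. Multiplication by $\ph^d-1$ on $V$ has image $(\gamma)/(\alpha)$, which has index $g$, so its kernel has $g$ elements. The same is true for multiplication by $(\ph^d-1)\ph^t$. Two distinct multiples of $\gamma$ in $\mathcal B$ have a difference $u$ with $|u\bar u|\ge g$ and $|\bar u|<2\ph^2$, so $|u|>g/(2\ph^2)$. Hence $\mathcal B$ contains at most $1+4\ph^{H+2}/g$ multiples of $\gamma$. For fixed $t$ and $d$, at most $g+4\ph^{H+2}=O(\ph^H)$ points $z$ can therefore satisfy each equation in \eqref{eq:collision} for some $v$ and $w$.

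Summing over $t$ and $d$, the number of points that are not generic is $O(N^2\ph^{-h}K)=o(K)$.
\end{proof}

By Theorem \ref{thm:golden} and Proposition \ref{prop:words}, $(p,q)$ is $n'$-connected for every $n'\ge n$. So for all $x,y\in V$, each prefix in $\{0,10\}$, and each suffix in $\{0,01\}$, there is an admissible walk of length $N$ from $x$ to $y$ whose word has that prefix and suffix. Here we use that the prefixes end in $0$ and the suffixes begin with $0$, so any admissible word can be placed between them. Fix four such walks for each $x$ and $y$, and arrange them in a $2\times2$ array with rows indexed by prefixes and columns by suffixes. Let $U(x,y)$ be the set of points they visit, so that $|U(x,y)|\le4(N+1)$. Let $\dist$ denote distance in the undirected graph on $V$ in which each $x$ is joined to $p(x)$ and $q(x)$.

\begin{lemma}\label{lem:block}
Let $X$ be a set of generic points and let $x,y\in V\setminus X$. If $X$ meets all four chosen walks from $x$ to $y$, then at least one of the following holds:
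\begin{enumerate}
\item[(a)] $X$ contains three distinct points of $U(x,y)$;
\item[(b)] $\dist(x,y)\le2h$ and $X$ contains two distinct points of $U(x,y)$;
\item[(c)] $X$ contains two distinct points at distance at most $2h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a visit at time $t$ \emph{early} if $t\le N-h$ and \emph{late} if $t\ge h$. Since $N\ge2h$, every visit is early or late, possibly both. Let $z\in X$. If two of the walks have early visits to $z$, then their initial segments up to those visits are equal, because $z$ is generic. These segments are nonempty since $z\ne x$, so the walks are in the same row. Likewise, two walks with late visits to $z$ have equal final segments and are in the same column. The walks through $z$ thus lie in the union of one row and one column, which omits one of the four. Hence $|X\cap U(x,y)|\ge2$.

Assume that (a) and (b) fail. Then $X\cap U(x,y)$ consists of two points $z_1,z_2$, and $\dist(x,y)>2h$. Suppose two distinct walks visit $z\in X$ at times $t\le t'$. We cannot have both $t<h$ and $t'>N-h$, since this would give $\dist(x,y)<2h$. So both visits are early or both are late, and in either case $t=t'$. The common time is not both early and late, since the two walks would then be equal. It follows that either the walks share a row and $\dist(x,z)<h$, or they share a column and $\dist(z,y)<h$.

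Any three entries of the array include two that share neither a row nor a column, so each $z_i$ lies on at most two walks. Since $z_1$ and $z_2$ together meet all four, they account for the two rows or for the two columns. In the first case both are within distance $h$ of $x$, and in the second both are within distance $h$ of $y$. This gives (c).
\end{proof}

It remains to choose the deleted set at random.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:lower}. For the upper bound, let $G$ be the set of $z\in V$ such that $z$ and $\iota(z)$ are both generic. By Lemma \ref{lem:generic}, $|G|\ge K/2$ for large $k$. Choose $X$ uniformly among the subsets of $G$ of size $K-k=O(K^{1/4})$. For $i=2,3$, the probability that $X$ contains $i$ specified distinct points is at most $((K-k)/|G|)^i=O(K^{-3i/4})$.

As $x$ and $y$ range over $V$, condition (a) of Lemma \ref{lem:block} involves $O(K^2N^3)$ triples of points. A ball of radius $2h$ has at most $5^{2h}=K^{o(1)}$ points, so conditions (b) and (c) involve at most $K^{1+o(1)}$ pairs of points. The probability that one of the three conditions holds for some $x$ and $y$ is therefore at most
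\[
K^{2-9/4+o(1)}+K^{1-3/2+o(1)}=o(1).
\]
Since $\iota(X)$ has the same distribution as $X$, we can fix $X$ so that none of the conditions ever holds for $X$ or for $\iota(X)$.

Let $x,y\notin X$. By Lemma \ref{lem:block}, there is an admissible walk for $(p,q)$ of length $N$ from $x$ to $y$ that avoids $X$. There is also one from $\iota(x)$ to $\iota(y)$ that avoids $\iota(X)$. Its image under $\iota$ is an admissible walk for $(q,p)$ from $x$ to $y$ that avoids $X$.

Form permutations $p'$ and $q'$ of the $k$-element set $V\setminus X$ by erasing the points of $X$ from the cycles of $p$ and $q$. This does not affect a walk that avoids $X$, so $(p',q')$ and $(q',p')$ are $N$-connected. By Proposition \ref{prop:words},
\[
\Deo(k)\le N+3=n+7=\ell(k)+5 .
\]
The finitely many remaining $k$ are covered in the $O(1)$ term by Example \ref{ex:cyclic}.
\end{proof}

\section{Exact values and refined bounds}

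In this section, we give two infinite families of golden ratio shuffles that are optimal among all shuffles (Corollaries \ref{cor:lucas} and \ref{cor:square}). We then show that Theorem \ref{thm:fib} does not always give the right number of rounds (Proposition \ref{prop:equality} and Theorem \ref{thm:gap}).

Let $L_n=\ph^n+\bar\ph^{\,n}$ be the $n$th Lucas number, and set
\[
k_n=\Nm(\ph^n-1)=L_n-1-(-1)^n .
\]
For even $n$, the groups $R/(\ph^n-1)$ are closely related to the groups of circular admissible words studied by B.~Rittaud and L.~Vivier \cite{RV}.

\begin{corollary}\label{cor:lucas}
For every $n\ge5$, we have $D(k_n)=\Deo(k_n)=n+3$, and $\pi_{\ph^n-1}$ is an optimal shuffle.
\end{corollary}
\begin{proof}
Since $\ph^n-2\ph^{n-2}=\ph^{n-3}>2$, we have $k_n>\ph^n-2>2\ph^{n-2}$. Theorem \ref{thm:lower} then gives $D(k_n)\ge n+3$. For the upper bound, let $\alpha=\ph^n-1$.

\textbf{Case $n$ even:} Here $|\bar\alpha|=1-\ph^{-n}<1$, so Theorem \ref{thm:golden} applies.

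\textbf{Case $n$ odd:} Here $\bar\alpha=-(1+\ph^{-n})$. Define $z_j$ as in the proof of Theorem \ref{thm:golden}. It again suffices to show that some $\bar z_j$ lies in $(-1,\ph)$. By \eqref{eq:steps}, the sequence $(\bar z_j)$ increases by steps of size $\ph(1+\ph^{-n})<\ph^2$ or $\ph^2+\ph^{2-n}$. Suppose $\bar z_j\le-1$ and $\bar z_{j+1}\ge\ph$. This step must be of the second kind, so
\[
\ph^{-2}\alpha\le z_j<\alpha,\qquad -1-\ph^{2-n}\le\bar z_j\le-1 .
\]
The element $y=\ph^{-n}(z_j+1)$ of $R$ then satisfies $\ph^{-2}<y<1$ and $0\le\bar y\le\ph^2$. As $\ph^2-\ph^{-2}=\sqrt5$, we get $|y-\bar y|<\sqrt5$. By \eqref{eq:diff}, $y$ is an integer, which is a contradiction.
\end{proof}

\begin{example}
The first values given by Corollary \ref{cor:lucas} are as follows. The first two agree with the computer searches in \cite{CGT,DDGP,DFLM}.
\[
\begin{array}{c|cccccccc}
\text{number of blocks}&22&32&58&90&152&242&398&640\\ \hline
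\text{optimal number of rounds}&8&9&10&11&12&13&14&15
\end{array}
\]
For $22$ blocks, $V=\Z/11\Z$, $p(x)=4x+1$, and $q(x)=4x$. The first five powers of $4$ are $1,4,5,9,3$, and the thirteen sums of nonadjacent terms of this list are $0,1,4,5,9,3,6,10,4,2,7,8,9$. Every residue appears. For $58$ blocks, $V=\Z/29\Z$, $p(x)=24x+1$, and $q(x)=24x$.
\end{example}

The second family contains infinitely many powers of two.

\begin{corollary}\label{cor:square}
Let $s\ge2$ be an integer and let $j=\lceil\log_\ph s\rceil$. On $V=(\Z/s\Z)^2$, define
\[
p(u,v)=(v+1,u+v),\qquad q(u,v)=(v,u+v).
\]
Then $\DRm(\pi_{p,q})\le2j+3$. If $s>\sqrt2\,\ph^{j-1}$, then $D(s^2)=\Deo(s^2)=2j+3$. This condition holds for infinitely many powers of two.
\end{corollary}
\begin{proof}
Identifying $(u,v)$ with $u+v\ph$, this shuffle is $\pi_s$, so Corollary \ref{cor:norm} gives the upper bound. If $s^2>2\ph^{2j-2}$, then Theorem \ref{thm:lower} gives $D(s^2)\ge2j+3$. The condition says that the fractional part of $\log_\ph s$ exceeds $\log_\ph\sqrt2\approx0.72$. Since $\log_\ph2$ is irrational, infinitely many of its positive multiples have this property.
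\end{proof}

\begin{example}
For $s=4$, we obtain a formula for a $9$-round shuffle of $32$ blocks. The existence of such a shuffle was an open problem until the search in \cite{DFLM}. For $s=16$, we find that the optimum for $512$ blocks is $15$ rounds, while Theorem \ref{thm:debruijn} gives $18$.
\end{example}

With $r=n+3$, the ratio $k_n/F_{r-1}$ tends to $\sqrt5/\ph^2\approx0.854$. We now show that no family of even-odd shuffles can bring this ratio up to $1$.

Let $\pi_{p,q}$ be a shuffle with $k\ge2$ and $\DR(\pi_{p,q})\le r$, and put $m=r-2$. Let $A$ and $B$ be the permutation matrices of $q$ and $q\circ p$, and let $J$ be the $k\times k$ all-ones matrix. Let $M_t$ be the sum of all products of $A$s and $B$s of total weight $t$, where $A$ has weight $1$ and $B$ has weight $2$. Thus $M_{-1}=0$, $M_0=I$, and
\begin{equation}\label{eq:rec}
M_t=AM_{t-1}+BM_{t-2}=M_{t-1}A+M_{t-2}B\qquad(t\ge1).
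\end{equation}
All row and column sums of $M_t$ equal $F_{t+1}$. For $t\ge1$, the entries of $M_t$ count admissible walks of length $t$ whose word ends in $0$, since these words are the concatenations of $0$ and $10$. By Proposition \ref{prop:words}, $M_m\ge J$ entrywise.

\begin{proposition}\label{prop:equality}
If $k\ge4$, the inequality in Theorem \ref{thm:fib} is strict.
\end{proposition}
\begin{proof}
Suppose $k=F_{m+1}$, so that $M_m=J$. Let $W=BM_{m-1}$. Its entries are $0$ or $1$, because $AM_{m-1}\le M_m$. Taking $t=m+1$ in \eqref{eq:rec} gives $W=M_{m-1}B$ and $M_{m+1}=J+W$. In particular, $BW=WB$. Taking $t=m+2$ then gives $AW=WA$. By induction,
\[
C^t=\begin{pmatrix}M_t&M_{t-1}B\\ M_{t-1}&M_{t-2}B\end{pmatrix}\quad\text{for } t\ge1,\qquad\text{where } C=\begin{pmatrix}A&B\\ I&0\end{pmatrix}.
\]

Let $E$ be an eigenspace of $W^TW$ on the space of vectors with sum zero. As $A$ and $B$ are orthogonal and commute with $W$, they commute with $W^TW$. So they preserve $E$, and hence so does $W$. On $E\oplus E$, the matrix $C$ has determinant $\pm1$, while $C^{m+1}$ acts as $W\oplus W$. Thus $\det(W|_E)=\pm1$. Since $W$ scales all lengths in $E$ by the same factor, the eigenvalue of $W^TW$ on $E$ is $1$.

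The eigenvalue on the constant vectors is $F_m^2$, so $kF_m=\tr(W^TW)=F_m^2+k-1$. Substituting $k=F_m+F_{m-1}$ gives $(F_m-1)(F_{m-1}-1)=0$. Hence $m\le3$ and $k\le3$.
\end{proof}

To make this argument stable under small errors, we replace the determinant by that of B.~Fuglede and R.~Kadison.

\begin{theorem}[\cite{FK}; see {\cite[Section 2]{HS}} for this generality]\label{thm:fk}
Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For invertible $Y\in\mathcal M$, let $\Delta(Y)=\exp\big(\tfrac12\tau(\log Y^*Y)\big)$. Then $\Delta(YZ)=\Delta(Y)\Delta(Z)$ for all invertible $Y,Z\in\mathcal M$.
\end{theorem}

Unitary elements have $\Delta=1$, and Jensen's inequality gives $\Delta(Y)^2\le\tau(Y^*Y)$.

\begin{theorem}\label{thm:gap}
There is a constant $\delta>0$ such that $k\le(1-\delta)F_{r-1}$ whenever $k\ge4$ and some even-odd shuffle $\pi$ of $2k$ blocks has $\DR(\pi)\le r$. Consequently, $\Deo(k)$ exceeds the lower bound from Theorem \ref{thm:fib} for a set of $k$ of positive lower density.
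\end{theorem}
\begin{proof}
Suppose there is no such $\delta$. Then there is a sequence of these shuffles with $F_{m+1}/k\to1$, and $k,m\to\infty$ by Proposition \ref{prop:equality}. Write $Y\approx Z$ if two sequences of matrices differ in $o(k^2)$ entries. This relation is preserved by addition and by multiplication by permutation matrices.

The matrix $M_m-J$ has nonnegative integer entries with sum $o(k^2)$, so $M_m\approx J$. For fixed $j\ge0$, let $U_j$ be obtained from $M_{m-j}$ by replacing each positive entry with $1$. Since $A^jM_{m-j}\le M_m$, we have $U_j\approx M_{m-j}$. The proportion of $1$s in $U_j$ is at most $F_{m-j+1}/k=\ph^{-j}+o(1)$. Since $AU_1+BU_2\approx J$ and $\ph^{-1}+\ph^{-2}=1$, the proportion in $U_1$ tends to $\ph^{-1}$. Let $W=BU_1$. As in the previous proof, \eqref{eq:rec} at $t=m+1$ and $t=m+2$ gives
\begin{equation}\label{eq:commute}
BW\approx WB,\qquad AW\approx WA .
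\end{equation}

Use the inner product $\langle Y,Z\rangle=k^{-2}\tr(Z^TY)$, and write $Y^\circ=Y-\langle Y,J\rangle J$. For matrices with uniformly bounded entries, $Y\approx Z$ implies $\|Y^\circ-Z^\circ\|\to0$. We have
\[
\|W^\circ\|^2\to\ph^{-1}(1-\ph^{-1})=\ph^{-3},\qquad \|U_j^\circ\|^2\le\ph^{-j}+o(1).
\]
Let the free group on $a,b$ act through $A,B$. After passing to a subsequence, the limit
\[
\tau(g)=\lim\,\langle gW^\circ,W^\circ\rangle/\|W^\circ\|^2
\]
exists for every group element $g$. It is a positive definite function with $\tau(1)=1$. By \eqref{eq:commute}, for fixed group elements $f$ and $g$,
\[
\langle fgW^\circ,W^\circ\rangle=\langle fW^\circ,W^\circ g^{-1}\rangle+o(1)=\langle gfW^\circ,W^\circ\rangle+o(1).
\]
So $\tau(fg)=\tau(gf)$. The Gelfand--Naimark--Segal construction therefore gives a von Neumann algebra $\mathcal M$, generated by unitaries that we still call $a$ and $b$, to which $\tau$ extends as a faithful normal tracial state.

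In the group algebra, define $g_0=0$, $g_1=1$, and $g_{j+1}=-b^{-1}ag_j+b^{-1}g_{j-1}$. Reading \eqref{eq:rec} backward gives $U_{j+1}\approx-B^{-1}AU_j+B^{-1}U_{j-1}$. Since $U_0^\circ=0$ and $U_1^\circ=B^{-1}W^\circ$, induction shows that $\|U_j^\circ-g_jb^{-1}W^\circ\|\to0$ for each fixed $j$. Using that $\tau$ is a trace, we obtain
\begin{equation}\label{eq:decay}
\tau(g_j^*g_j)=\tau\big((g_jb^{-1})^*g_jb^{-1}\big)\le\ph^{3-j}.
\end{equation}

Now work with $2\times2$ matrices over $\mathcal M$ and their normalized trace, also denoted $\tau$. Let
\[
Y=\begin{pmatrix}-b^{-1}a&b^{-1}\\1&0\end{pmatrix}
=\begin{pmatrix}-b^{-1}a&0\\0&1\end{pmatrix}\begin{pmatrix}1&1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&-a^{-1}\end{pmatrix}.
\]
The outer factors are unitary, and the middle one is a scalar matrix of determinant $-1$. By Theorem \ref{thm:fk}, $\Delta(Y^j)=1$, and so $\tau((Y^j)^*Y^j)\ge1$ for all $j\ge1$. On the other hand,
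\[
Y^j=\begin{pmatrix}g_{j+1}&g_jb^{-1}\\ g_j&g_{j-1}b^{-1}\end{pmatrix},
\]
so \eqref{eq:decay} gives $\tau((Y^j)^*Y^j)\to0$. This contradiction proves the first claim. The second follows by considering the integers $k\ge4$ with $(1-\delta)F_{r-1}<k\le F_{r-1}$ for some $r$.
\end{proof}

\section{Beyond even-odd shuffles}

For a general shuffle, the number of walks from a block need not be a Fibonacci number, so the proof of Theorem \ref{thm:fib} does not apply. We use instead the matrix norm method for one-way gossiping of S.~Even and B.~Monien \cite{EM}; see also \cite{KCV,LW}. Its usual form gives $k\le\ph^{r-2}$, which is too weak for Corollary \ref{cor:lucas}. The constant we need comes from estimating the first two and last two rounds directly.

\begin{theorem}\label{thm:lower}
If $k\ge3$ and $\pi$ is any shuffle of $2k$ blocks with $\DR(\pi)\le r$, then $k\le2\ph^{r-4}$. Hence $D(k)\ge\ell(k)$.
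\end{theorem}
\begin{proof}
There are at most $2^{r-1}$ walks of length $r$ from an odd block, so $r\ge4$. Let $\Pi$ be the permutation matrix of $\pi$. Let $S$ act on the even and odd coordinates of each pair by $(u_0,u_1)\mapsto(u_0,u_0+u_1)$. Then $T=\Pi S$ is the adjacency matrix of $\Gamma(\pi)$, with columns indexed by tails, so every entry of $T^r$ is at least $1$. The Euclidean operator norm of $T$ equals that of $S$, which is $\ph$.

Let $P$ be the image under $\pi$ of the set of odd blocks, and define a vector $v$ supported on $P$ as follows. If a pair has exactly one block in $P$, give that block weight $1$. If it has both, give the odd block weight $2$ and the even block weight $0$. The entries of $v$ sum to $k$. A pair of the first kind contributes at most $2$ to $\|Sv\|^2$, and a pair of the second kind contributes $4$, so $\|Sv\|^2\le2k$. The vector $u=\Pi^{-1}v$ is supported on odd blocks, so $Su=u$ and
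\[
T^2u=\Pi Sv .
\]

Define $v'$ in the same way from the preimage under $\pi$ of the set of even blocks, but put weight $2$ on the even block of each pair of the second kind. The entries of $v'$ sum to $k$, and $\|S^Tv'\|^2\le2k$. The vector $\Pi v'$ is supported on even blocks, so it is fixed by $S^T$. Hence $u'=\Pi^2v'$ satisfies
\[
(T^T)^2u'=S^Tv' .
\]
Both $u$ and $u'$ are nonnegative with sum $k$. Therefore
\[
k^2\le (u')^TT^ru=(S^Tv')^T\,T^{r-4}\,\Pi Sv\le\sqrt{2k}\cdot\ph^{r-4}\cdot\sqrt{2k}=2k\ph^{r-4}.\qedhere
\]
\end{proof}

\begin{remark}
The proof is unchanged if each round has its own shuffle: define $v$ from the first shuffle and $v'$ from the next to last. So for the sizes determined in Corollaries \ref{cor:lucas} and \ref{cor:square}, changing the shuffle between rounds cannot save even one round.
\end{remark}

We can now extend, up to a constant, the observation of Suzaki and Minematsu that even-odd shuffles are optimal in small cases.

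\begin{corollary}
We have $\Deo(k)\le D(k)+5$ for all sufficiently large $k$, and $\Deo(k)=D(k)$ for infinitely many $k$. For every $r\ge8$, the largest $k$ with $D(k)\le r$ satisfies
\[
\ph^{r-3}-2<k\le2\ph^{r-4}.
\]
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main}, Corollary \ref{cor:lucas} with $n=r-3$, and Theorem \ref{thm:lower}.
\end{proof}

The ratio of the last two bounds tends to $2/\ph\approx1.24$. We do not know whether the lower one is asymptotically sharp, or whether $\Deo(k)=D(k)$ for every $k$.

\begin{thebibliography}{99}

\bibitem{BC} R.~P. Bambah and S.~Chowla. On numbers which can be expressed as a sum of two squares. \emph{Proc. Nat. Inst. Sci. India}, 13:101--103, 1947.

\bibitem{BFGK} \v{C}.~Burd\'{\i}k, C.~Frougny, J.-P. Gazeau, and R.~Krejcar. Beta-integers as natural counting systems for quasicrystals. \emph{J. Phys. A}, 31:6449--6472, 1998.

\bibitem{CGT} V.~Cauchois, C.~Gomez, and G.~Thomas. General diffusion analysis: how to find optimal permutations for generalized type-II Feistel schemes. \emph{IACR Trans. Symmetric Cryptol.}, 2019(1):264--301, 2019.

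\bibitem{DDGP} S.~Delaune, P.~Derbez, A.~Gontier, and C.~Prud'homme. New algorithm for exhausting optimal permutations for generalized Feistel networks. In \emph{INDOCRYPT 2022}. Also Cryptology ePrint Archive, Paper 2023/023.

\bibitem{DE} P.~Derbez and M.~Euler. Equivalence of generalised Feistel networks. \emph{IACR Trans. Symmetric Cryptol.}, 2024(1):412--440, 2024.

\bibitem{DFLM} P.~Derbez, P.-A. Fouque, B.~Lambin, and V.~Mollimard. Efficient search for optimal diffusion layers of generalized Feistel networks. \emph{IACR Trans. Symmetric Cryptol.}, 2019(2):218--240, 2019.

\bibitem{ES} R.~C. Entringer and P.~J. Slater. Gossips and telegraphs. \emph{J. Franklin Inst.}, 307:353--360, 1979.

\bibitem{EM} S.~Even and B.~Monien. On the number of rounds necessary to disseminate information. In \emph{Proc. 1st ACM Symposium on Parallel Algorithms and Architectures}, pages 318--327, 1989.

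\bibitem{FK} B.~Fuglede and R.~V. Kadison. Determinant theory in finite factors. \emph{Ann. of Math. (2)}, 55:520--530, 1952.

\bibitem{HS} U.~Haagerup and H.~Schultz. Brown measures of unbounded operators affiliated with a finite von Neumann algebra. \emph{Math. Scand.}, 100:209--263, 2007.

\bibitem{KPPRR} D.~Kales, L.~Perrin, A.~Promitzer, S.~Ramacher, and C.~Rechberger. Improvements to the linear operations of LowMC: a faster Picnic. Cryptology ePrint Archive, Paper 2017/1148.

\bibitem{KCV} D.~W. Krumme, G.~Cybenko, and K.~N. Venkataraman. Gossiping in minimal time. \emph{SIAM J. Comput.}, 21:111--139, 1992.

\bibitem{LW} R.~Labahn and I.~Warnke. Quick gossiping by telegraphs. \emph{Discrete Math.}, 126:421--424, 1994.

\bibitem{RV} B.~Rittaud and L.~Vivier. Circular words and three applications: factors of the Fibonacci word, $\mathcal F$-adic numbers, and the sequence $1,5,16,45,121,320,\dots$. \emph{Funct. Approx. Comment. Math.}, 47:207--231, 2012.

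\bibitem{CLEFIA} T.~Shirai, K.~Shibutani, T.~Akishita, S.~Moriai, and T.~Iwata. The 128-bit blockcipher CLEFIA. In \emph{Fast Software Encryption 2007}, LNCS 4593, pages 181--195. Springer, 2007.

\bibitem{SM} T.~Suzaki and K.~Minematsu. Improving the generalized Feistel. In \emph{Fast Software Encryption 2010}, LNCS 6147, pages 19--39. Springer, 2010.

\bibitem{TWINE} T.~Suzaki, K.~Minematsu, S.~Morioka, and E.~Kobayashi. TWINE: a lightweight block cipher for multiple platforms. In \emph{Selected Areas in Cryptography 2012}, LNCS 7707, pages 339--354. Springer, 2013.

\bibitem{ZMI} Y.~Zheng, T.~Matsumoto, and H.~Imai. On the construction of block ciphers provably secure and not relying on any unproved hypotheses. In \emph{CRYPTO '89}, LNCS 435, pages 461--480. Springer, 1990.

\end{thebibliography}

\end{document}
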